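# A short proof of the characterization of insurable model classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** An insurer observes i.i.d. losses drawn from an unknown member of a known class $\mathcal P$ of distributions on the natural numbers. It may wait, but must eventually cover every further loss in return for finite premiums. Santhanam and Anantharam showed that the probability of bankruptcy can be made arbitrarily small exactly when $\mathcal P$ has no *deceptive* distribution. We give a short, self-contained proof. Necessity holds because, once the insurer has entered, it can survive only finitely many continuations of each length. Sufficiency follows from one variance computation and Markov's inequality. No countable decomposition of the class, exponential deviation bound or law of large numbers is needed.

## 1. Introduction

An insurer who accepts unbounded losses needs to know how heavy their tail can be. A finite sample cannot reveal this on its own, so the knowledge must come partly from the class of models the insurer is willing to assume. Santhanam and Anantharam (2015) determined which classes suffice. The purpose of this paper is to prove their theorem by elementary means.

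**Formulation.** The insurer chooses when to enter and what to charge, using past losses only. It must enter almost surely under every model, and it cannot leave. The class is *insurable* if the probability of ever going bankrupt can be held below any prescribed level, under all models at once. The theorem says that this is possible if and only if each percentile is bounded over a fixed neighborhood of each model. This condition is called *local tightness* in an arXiv version of Santhanam, Anantharam and Szpankowski (2022).

**Earlier proofs.** The original proof of sufficiency uses the Lindelöf property to cover the class by countably many neighborhoods. It assigns the sample to one of them, and controls wrong assignments through a substitute for the triangle inequality and an exponential bound on empirical distributions. The original proof of necessity truncates a deceptive model, selects a nearby model against the given scheme, and accumulates conditional probabilities of bankruptcy.

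Wu and Santhanam (2020, 2021) place the problem in a general theory of prediction with finitely many errors. They also relate successful prediction of upper bounds to tightness, in both directions. Their stopping rules rest on a countable nesting of subclasses, together with tests that identify a subclass containing the true model. Countable covers play a similar role in the power-one tests of Ram and Ramdas (2026).

**Confidence sequences.** We do not divide the class into pieces or try to identify a piece. The insurer keeps one shrinking set of plausible models and enters as soon as that set is tight. Such sets are *confidence sequences* in the sense of Darling and Robbins (1967), and stopping when they become informative enough is a classical device (see Robbins, 1970). Here a crude one suffices. A single expectation shows both that it probably retains the true model and that it almost surely shrinks into any neighborhood of that model.

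We keep two ideas from the original proof. One is to charge percentiles whose tail probabilities are summable. The other is to fix a time by which entry is likely under a model, note that it is also likely under nearby models, and follow the sequences on which the insurer survives.

**Results.** Sections 2 and 3 give the definitions and state the characterization, Theorem 1. Section 4 illustrates it, and Sections 5 and 6 prove the two directions. The Appendix has two short lemmas that translate the original notions of distance and percentile into the ones we use. No result from the papers above is assumed.

## 2. Precise formulation of the problem

Let $\mathbb N=\{0,1,\dots\}$, and let $\mathbb N^*$ be the set of finite sequences $x^n=(x_1,\dots,x_n)$ over $\mathbb N$, including the empty sequence $x^0$. Let $\mathcal P$ be any set of probability distributions on $\mathbb N$, and $\mathcal P^\infty$ the corresponding set of i.i.d. laws for the losses $X_1,X_2,\dots$. The same letter denotes a distribution and its i.i.d. law, and $X$ denotes a single loss.

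An *insurance scheme* consists of an entry rule $\tau:\mathbb N^*\to\{0,1\}$ and a premium rule $\Pi:\mathbb N^*\to[0,\infty)$ with three properties:

- if $\tau=1$ on a sequence, then $\tau=1$ on all its extensions;
- $p(\tau(X^n)=1\text{ for some }n)=1$ for every $p\in\mathcal P$;
- $\Pi=0$ wherever $\tau=0$.

Fix any initial capital $\Pi_0\ge0$. The capital after the losses $x^n$ is

$$W(x^n):=\Pi_0+\sum_{i=1}^n\bigl(\Pi(x^{i-1})-x_i\bigr)\,\tau(x^{i-1}).$$

The scheme goes *bankrupt* if $W(X^n)<0$ for some $n$.

**Definition.** The class $\mathcal P^\infty$ is *insurable* if, for every $\eta>0$, some insurance scheme satisfies $p(\text{bankrupt})<\eta$ for all $p\in\mathcal P$.

## 3. Statement of the main result

### 3.1 Close distributions

With $D$ denoting relative entropy in bits, put

$$\mathcal J(p,q):=D\Bigl(p\,\Big\|\,\frac{p+q}2\Bigr)+D\Bigl(q\,\Big\|\,\frac{p+q}2\Bigr).$$

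A *neighborhood* of $p\in\mathcal P$ is a set $\{q\in\mathcal P:\mathcal J(p,q)<\epsilon\}$ with $\epsilon>0$. We also use the Euclidean distance, given by $\|p-q\|^2:=\sum_y(p(y)-q(y))^2$.

### 3.2 Cumulative distribution function

The original statement uses an interpolated distribution function. Call $0$ and the support points of $q$ its *nodes*. The function $F_q$ equals $q(X\le y)$ at each node $y$, is linear between consecutive nodes, and equals $1$ beyond the last node if there is one. For $0<u<1$, let $F_q^{-1}(u):=\min\{t\ge0:F_q(t)\ge u\}$.

### 3.3 Necessary and sufficient conditions for insurability

A distribution $p\in\mathcal P$ is *deceptive* if, for every neighborhood $B$ of $p$, there is a $\delta\in(0,1)$ with

$$\sup_{q\in B}F_q^{-1}(1-\delta)=\infty .$$

**Theorem 1** (Santhanam and Anantharam). *For any initial capital, $\mathcal P^\infty$ is insurable if and only if $\mathcal P$ contains no deceptive distribution.*

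A set $Q$ of distributions is *tight* if $\sup_{q\in Q}q(X>k)\to0$ as $k\to\infty$. We take $\sup\emptyset=0$. Every subset of a tight set is tight. By Lemma 5 in the Appendix,

$$p\text{ is not deceptive}\iff p\text{ has a tight neighborhood}. \tag{1}$$

## 4. Examples

Two examples of Santhanam and Anantharam show how to read (1).

**Example 1.** *The uniform distributions on finite intervals of $\mathbb N$ form an insurable class.* Given $p$, choose $y$ with $p(y)>0$. By Lemma 4(a), every $q$ in some neighborhood of $p$ has $q(y)>p(y)/2$. Each such $q$ is supported in $[0,\,y+2/p(y)]$, so the neighborhood is tight. The whole class is not tight.

**Example 2.** *The distributions with finite mean do not form an insurable class.* Given $p$, let $q_k$ be the mixture of $p$ and the point mass at $k$, with weights $1-\gamma$ and $\gamma$. Then $\|p-q_k\|\le2\gamma$. By Lemma 4(b), any given neighborhood of $p$ contains all the $q_k$ when $\gamma>0$ is small enough. It is not tight, since $q_k(X\ge k)\ge\gamma$.

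## 5. Necessary condition for insurability

**Theorem 2.** *If $\mathcal P^\infty$ is insurable, then every $p\in\mathcal P$ has a tight neighborhood.*

**Proof.** Take a scheme whose probability of bankruptcy is below $1/3$ under every model, and fix $p\in\mathcal P$. The scheme enters almost surely and never leaves, so $p(\tau(X^N)=1)>2/3$ for some $N\ge1$. As $\mathbb N^N$ is countable, there is a *finite* set $R\subset\mathbb N^N$ on which $\tau=1$ and for which $p(R)>2/3$. By Lemma 4(a), $q(R)>2/3$ for all $q$ in some neighborhood $B$ of $p$.

For $n\ge N$, consider the surviving sequences

$$S_n:=\{x^n:\ x^N\in R\text{ and }W(x^i)\ge0\text{ for all }i\le n\}.$$

Each $S_n$ is finite, by induction. Indeed $S_N\subseteq R$, and if $x^{n+1}\in S_{n+1}$, then $x^n\in S_n$ and $x_{n+1}\le W(x^n)+\Pi(x^n)$.

Let $b_n$ be the largest loss appearing in any sequence of $S_n$. For every $q\in B$,

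$$q(X\le b_n)^n\ \ge\ q(S_n)\ \ge\ q(R)-q(\text{bankrupt})\ >\ \tfrac13 .$$

Hence $\sup_{q\in B}q(X>b_n)\le1-3^{-1/n}\to0$, and $B$ is tight. ∎

## 6. Sufficient condition for insurability

**Theorem 3.** *Suppose every $p\in\mathcal P$ has a tight neighborhood, and let $\eta>0$. There is an insurance scheme such that, under every $p\in\mathcal P$, the probability that some loss after entry exceeds the premium for its period is less than $\eta$. In particular, $\mathcal P^\infty$ is insurable.*

**Proof.**

**Description of the scheme.** Given $x^n$, let $\hat p_i$ be the empirical distribution of its first $i$ terms. Define

$$L_n(q):=\sum_{i=1}^n\frac{\|\hat p_i-q\|^2}{i+1},\qquad C_n:=\{q\in\mathcal P:\ L_n(q)\le2/\eta\}.$$

Let $k_n(q)$ be the least $k\in\mathbb N$ with $q(X>k)<\eta\,2^{-n-2}$. If $C_n$ is tight, set

$$\tau(x^n):=1,\qquad \Pi(x^n):=\sup_{q\in C_n}k_n(q).$$

Otherwise set both to $0$. Tightness makes the premium finite. Since $C_{n+1}\subseteq C_n$, the insurer never leaves after entering.

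**One expectation.** Let $p\in\mathcal P$ be the true model, and put $L:=\lim_nL_n(p)$. The frequency $\hat p_i(y)$ has mean $p(y)$ and variance at most $p(y)/i$. Summing over $y$ gives $\mathbb E_p\|\hat p_i-p\|^2\le1/i$, so

$$\mathbb E_pL\ \le\ \sum_{i\ge1}\frac1{i(i+1)}\ =\ 1. \tag{2}$$

**The scheme enters with probability 1.** Divide the inequality $\|p-q\|^2\le2\|\hat p_i-p\|^2+2\|\hat p_i-q\|^2$ by $i+1$ and sum over $i\le n$. For every $q\in C_n$, this gives

$$\|p-q\|^2\sum_{i=1}^n\frac1{i+1}\ \le\ 2L+\frac4\eta .$$

By (2), $L$ is almost surely finite. The harmonic series diverges, so $\sup_{q\in C_n}\|p-q\|\to0$ almost surely. By Lemma 4(b), $C_n$ eventually lies in a tight neighborhood of $p$, and is then tight itself.

**Probability of bankruptcy.** If $L\le2/\eta$, then $p\in C_n$ for all $n$, so $\Pi(X^n)\ge k_n(p)$ whenever $\tau(X^n)=1$. The probability that some loss after entry exceeds its premium is therefore at most

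$$p(L>2/\eta)+\sum_{n\ge0}p\bigl(X_{n+1}>k_n(p)\bigr)\ <\ \frac\eta2+\frac\eta2 ,$$

by (2), Markov's inequality and the definition of $k_n$. Outside this event the capital never decreases, so there is no bankruptcy. ∎

Theorems 2 and 3, together with (1), prove Theorem 1.

## 7. Concluding remarks

Santhanam and Anantharam also phrase their theorem in terms of *loss domination*. There one must eventually announce a finite upper bound on each next loss, and the probability that any bound is violated must be below $\eta$. That version has been proved as well. The premiums of Theorem 3 are such bounds. Conversely, charging such bounds as premiums gives a scheme to which Theorem 2 applies.

Each direction uses less than it assumes. Theorem 2 needs only one scheme whose probability of bankruptcy is at most some fixed $\eta<1$ under all models. To see this, replace $2/3$ by $(1+\eta)/2$, which gives $q(X\le b_n)^n>(1-\eta)/2$. Theorem 3 uses independence only to compute a variance. The same scheme therefore works for identically distributed losses that are merely pairwise independent.

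## Appendix

The first lemma is proved by the familiar argument behind Scheffé's lemma.

**Lemma 4.** *Let $p\in\mathcal P$.*

*(a) If $R\subset\mathbb N^N$ is finite and $p(R)>c$, then $q(R)>c$ for all $q$ in some neighborhood of $p$.*

*(b) Every neighborhood of $p$ contains $\{q\in\mathcal P:\|p-q\|<r\}$ for some $r>0$.*

**Proof.** It suffices to show that $\mathcal J(p,q_m)\to0$ if and only if $q_m(y)\to p(y)$ for every $y$. Part (a) then follows because $q(R)$ is a polynomial in finitely many of the $q(y)$. Part (b) follows because $\|p-q_m\|\to0$ implies pointwise convergence.

With $h$ the binary entropy function, $\mathcal J(p,q)=\sum_yj(p(y),q(y))$, where

$$j(a,b):=(a+b)\Bigl(1-h\Bigl(\frac a{a+b}\Bigr)\Bigr),\qquad j(0,0):=0.$$

The function $j$ is continuous on $[0,1]^2$, lies between $0$ and $a+b$, and vanishes exactly when $a=b$.

If $\mathcal J(p,q_m)\to0$, then every limit point $b$ of $q_m(y)$ satisfies $j(p(y),b)=0$, so $q_m(y)\to p(y)$. Conversely, pointwise convergence gives, for each $k$,

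$$\mathcal J(p,q_m)\le\sum_{y\le k}j(p(y),q_m(y))+p(X>k)+1-\sum_{y\le k}q_m(y)\ \longrightarrow\ 2p(X>k).$$

The limit is arbitrarily small when $k$ is large. ∎

The second lemma shows that interpolation has no effect on the condition. The factor $2$ in its proof also appears in the original paper.

**Lemma 5.** *A set $Q$ of distributions is tight if and only if $\sup_{q\in Q}F_q^{-1}(1-\delta)<\infty$ for every $\delta\in(0,1)$.*

**Proof.** The second condition says that $F_q(t)\to1$ uniformly over $Q$ as $t\to\infty$. So it suffices to show that, for all $t\ge0$,

$$\tfrac12\,q(X>2t)\ \le\ 1-F_q(t)\ \le\ q(X>t).$$

If no node exceeds $t$, all three terms vanish. Otherwise let $a\le t<b$ be consecutive nodes. Then $1-F_q(t)\le1-F_q(a)=q(X>t)$, which is the upper bound.

For the lower bound, if $b\le2t$, then $1-F_q(t)\ge1-F_q(b)\ge q(X>2t)$. If $b>2t$, then $t$ lies in the left half of $[a,b]$, and linearity gives $1-F_q(t)\ge\frac12(1-F_q(a))\ge\frac12q(X>2t)$. ∎

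## References

D. A. Darling and H. Robbins. Confidence sequences for mean, variance, and median. *Proceedings of the National Academy of Sciences*, 58:66–68, 1967.

A. Ram and A. Ramdas. Power one sequential tests exist for weakly compact $\mathscr P$ against $\mathscr P^c$. arXiv:2604.03218, 2026.

H. Robbins. Statistical methods related to the law of the iterated logarithm. *Annals of Mathematical Statistics*, 41:1397–1409, 1970.

N. Santhanam and V. Anantharam. Agnostic insurability of model classes. *Journal of Machine Learning Research*, 16:2329–2355, 2015. arXiv:1212.3866.

N. Santhanam, V. Anantharam and W. Szpankowski. Data-derived weak universal consistency. *Journal of Machine Learning Research*, 23:1–55, 2022. arXiv:1411.4407.

C. Wu and N. Santhanam. Prediction with eventual almost sure guarantees. arXiv:2001.03710, 2020.

C. Wu and N. Santhanam. Prediction with finitely many errors almost surely. In *Proceedings of AISTATS*, PMLR 130:3223–3231, 2021.
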